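\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mar}{\mathrm{MAR}}
\newcommand{\hw}{\mathrm{HW}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{\textbf{Identification and Inference in Panel Models with Nonignorable Attrition and Refreshment When the Link Function Is Unknown}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A refreshment sample identifies the joint distribution of a panel with additively nonignorable attrition, provided that the link function of the attrition equation is known. It has remained unclear how much of the answer this untestable choice supplies. We characterize the sharp identified set when the link is unknown, for arbitrary discrete or continuous data with positive densities. Up to closure, the set consists of the least selective explanations of the data: those whose retention probabilities cannot be made less dispersed in the convex order. It is a single point exactly when the data fit either missingness at random or the Hausman--Wise model. For densities bounded above and away from zero, its diameter lies between constant multiples of the product and the minimum of the two discrepancies from these models, and both orders occur. A stability inequality that is uniform over links shows that the whole set can be estimated consistently without parametric or smoothness assumptions, and approximated by finite lists of links that do not depend on the data. With finite supports, the sharp bounds are computed by linear programs and are $\sqrt n$-estimable.
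\end{abstract}

\section{Introduction}

Panel surveys are fielded to learn how individual outcomes change over time. When respondents leave the panel, their changes go unrecorded, and the reason for leaving may be the change itself. The two classical corrections each exclude one wave from the attrition process. Under missingness at random (MAR), dropout depends only on the first-wave variables \citep{rubin}. In the nonparametric version of the model of \citet{hw} (HW), it depends only on the second-wave variables.

A refreshment sample reveals the population distribution in the second wave and makes both exclusions testable. \citet{hirr} showed that it also allows both to be dropped. In their additively nonignorable (AN) model, a unit stays with probability $G(k_1(Z_1)+k_2(Z_2))$. The functions $k_1,k_2$ are unrestricted, and the joint distribution of $(Z_1,Z_2)$ is point identified once the link $G$ is specified. Estimators and extensions were developed by \citet{bhattacharya}, \citet{deng}, \citet{hoonhout}, and \citet{sadinle}. Recently, \citet{fhhkr} made the model easy to use by computing the solution through raking, for the exponential link and parametric input densities.

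All of this work takes the link as given. Yet $G$ is the distribution of an unobserved shock to participation, and every continuous, strictly increasing distribution function fits the data perfectly. Numerical comparisons of a few standard links \citep{littlewu,hirr} have encouraged the view that the choice matters little. \citet{fk}, who study a related model, express this view and leave a formal comparison of links aside. The available alternative is to impose nothing on attrition \citep{fl}, which gives up additivity together with the link. \citet{fhhkr} list identification under weaker assumptions on attrition as an open problem.

In this paper, we determine what additivity identifies by itself. Our main result is that, up to closure, the AN model with an unknown link selects exactly the \emph{least selective} explanations of the data. These are the populations for which no other population consistent with the data has less dispersed retention probabilities. We then measure the resulting ambiguity. It vanishes if and only if MAR or HW fits, that is, precisely when the AN model is not needed. If HW fails by a fixed margin and the densities are bounded above and away from zero, the ambiguity has the same order as the entire correction that the AN model makes to MAR. Finally, we show how to estimate and compute the set. The main tool is a stability inequality whose constants do not involve the link, its derivatives, or its tails.

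Our arguments have several antecedents. For a known link, the AN solution minimizes a convex divergence \citep{hirr}, and the relation between such minimizers and undominated points goes back to \citet{abb}. \citet{joe85,joe87} ordered tables and densities with fixed marginals by majorization and studied the minimal ones. The closest mathematical result is that of \citet{onn}, who relate minimality to additivity for finite matrices with equally weighted cells; the finite case of Theorem~\ref{thm:main} is a weighted form of their result. Additive sets in continuous tomography were studied by \citet{flrs}, and square-root stability bounds for binary tables appear in \citet{vandalen}. Stability for a fixed divergence is studied in regularized optimal transport \citep{en,bez}. To our knowledge, the characterization on general spaces, the diameter bounds, and the results that are uniform over links are new.

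Section~\ref{sec:framework} sets up the model, and Section~\ref{sec:id} contains the identification results. Sections~\ref{sec:est} and~\ref{sec:inf} turn to estimation and inference. Computation is the subject of Section~\ref{sec:num}, followed by an example in Section~\ref{sec:ex} and closing remarks in Section~\ref{sec:concl}. Proofs are collected in the Appendix.

\section{Framework}\label{sec:framework}

We use the two-period design of \citet{hirr}. The period-$t$ variables $Z_t$ take values in a measurable space $\cZ_t$. For $n$ independent units we observe $Z_1$ and the indicator $W$ of staying, and we observe $Z_2$ if $W=1$. An independent refreshment sample of size $n_r$ is drawn from the distribution of $Z_2$, and $n/n_r$ has a positive finite limit. Time-invariant covariates can be conditioned on, in which case the link may vary with them.

Densities, integrals, and the norms $\|\cdot\|_1,\|\cdot\|_2$ refer to probability measures $\mu_1,\mu_2$ on $\cZ_1,\cZ_2$ and to $\mu=\mu_1\otimes\mu_2$. If $\cZ_t$ is finite, $\mu_t$ is uniform. The marginals of a function $g$ are $\Pi_1g=\int g\,d\mu_2$ and $\Pi_2g=\int g\,d\mu_1$. We write $a\oplus b$ for the function $a(z_1)+b(z_2)$, where $a,b$ are real-valued and measurable.

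The target is the density $f$ of $(Z_1,Z_2)$, with marginals $f_1,f_2$. Let $p=\Pb(W=1)$ and let $q$ be the density of the balanced panel. The marginal densities among dropouts are
\[
r_t=\frac{f_t-p\,\Pi_tq}{1-p},\qquad t=1,2.
\]
The observable distribution is thus described by $D=(p,q,r_1,r_2)$, which we call the data. Let $\pi(z)=\Pb(W=1\mid Z=z)$ be the retention probability.

\begin{assumption}[positivity]\label{as:pos}
$0<p<1$, and the densities $q,r_1,r_2$ are positive almost everywhere.
\end{assumption}

\begin{assumption}[additive nonignorability with unknown link]\label{as:an}
For some nondecreasing $G:\R\to[0,1]$ and some functions $k_1,k_2$, all unknown, $\pi(Z)=G(k_1(Z_1)+k_2(Z_2))>0$ almost surely.
\end{assumption}

Assumption~\ref{as:pos} holds whenever $f>0$ and $0<\pi<1$, so it allows unbounded supports and unbounded weights. Assumption~\ref{as:an} covers the threshold-crossing model $W=1\{k_1(Z_1)+k_2(Z_2)\ge\varepsilon\}$ with an independent error of unknown distribution. The model of \citet{fhhkr} is the case $G(s)=\min(e^s,1)$ with $k_1\oplus k_2\le0$.

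We describe an attrition mechanism by its normalized dropout odds $\rho$:
\begin{equation}\label{eq:rho}
\rho=\frac{p}{1-p}\cdot\frac{1-\pi}{\pi},\qquad f=\bigl(p+(1-p)\rho\bigr)q .
\end{equation}
The joint density among dropouts is $\rho q$. Hence the mechanisms with $\pi>0$ that reproduce the data form the convex set
\[
\cR=\{\rho\ge0:\ \Pi_1(\rho q)=r_1,\ \Pi_2(\rho q)=r_2\}.
\]
Closures and diameters of its subsets refer to the norm $\|g\|_Q=\int|g|q$. By \eqref{eq:rho}, $\|f-f'\|_1=(1-p)\|\rho-\rho'\|_Q$.

With $a=-k_1$, $b=-k_2$, and $\psi(s)=\frac{p}{1-p}(1/G(-s)-1)$, Assumption~\ref{as:an} reads $\rho=\psi(a\oplus b)$. The sharp identified set is therefore
\[
\cI=\{\rho\in\cR:\ \rho=\psi(a\oplus b)\text{ for some $a,b$ and some nondecreasing }\psi:\R\to[0,\infty]\}.
\]
We also refer to $\psi$ as the link. It is \emph{regular} if it is an increasing homeomorphism from $\R$ onto $(0,\infty)$, and $\Psi$ denotes the set of regular links. These correspond to continuous, strictly increasing distribution functions $G$. For example, $\psi=\exp$ is the logit model.

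\section{Identification}\label{sec:id}

We begin with the known-link theorem of \citet{hirr}. We need it for every regular link, whatever its tails, so we prove a version without integrability conditions.

\begin{thm}\label{thm:known}
Under Assumption~\ref{as:pos}, for each $\psi\in\Psi$ there is exactly one $\rho_\psi\in\cR$ of the form $\psi(a\oplus b)$. If $\psi_n,\psi\in\Psi$ and $\psi_n\to\psi$ pointwise, then $\|\rho_{\psi_n}-\rho_\psi\|_Q\to0$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:known}.
\end{proof}

In particular, the data reject no regular link. We now give two descriptions of the identified set that involve no link.

The first compares mechanisms by how selective they are. Put $S_u(\rho)=\int(\rho-u)_+\,q$, and for $\rho,\rho'\in\cR$ write $\rho'\preceq\rho$ if $S_u(\rho')\le S_u(\rho)$ for all $u\ge0$. This is the convex order under $q$. To interpret it, note that every population consistent with the data has $\E_f\pi(Z)=p$, and that
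\[
\E_f\bigl(c-\pi(Z)\bigr)_+=c(1-p)S_u(\rho)\quad\text{for } u=\frac{p(1-c)}{c(1-p)},\ \ 0<c\le1 .
\]
Thus $\rho'\preceq\rho$ means that the retention probabilities in the population given by $\rho$ are a mean-preserving spread of those in the population given by $\rho'$. Equivalently, stayers and dropouts are harder to tell apart under $\rho'$ in the sense of \citet{blackwell}. We call $\rho\in\cR$ \emph{least selective} if no $\rho'\in\cR$ satisfies $\rho'\preceq\rho$ with $S_u(\rho')<S_u(\rho)$ for some $u$. Let $\cM$ be the set of these mechanisms.

The second description is ordinal. A finite table $(w_{ij})$ is \emph{additively ordered} if there are numbers $a_i,b_j$ such that
\[
w_{ij}>w_{i'j'}\quad\Longrightarrow\quad a_i+b_j>a_{i'}+b_{j'} .
\]
Equivalently, $w_{ij}$ is a nondecreasing function of $a_i+b_j$. This is a linear feasibility condition, familiar from measurement theory \citep{scott}. Let $\cO$ be the set of $\rho\in\cR$ such that, for every $m$, the table $(\rho(X_i,Y_j))_{i,j\le m}$ is almost surely additively ordered when the $X_i\sim\mu_1$ and $Y_j\sim\mu_2$ are drawn independently.

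\begin{thm}\label{thm:main}
Under Assumption~\ref{as:pos},
\[
\overline{\cI}\;=\;\overline{\{\rho_\psi:\psi\in\Psi\}}\;=\;\overline{\cM}\;=\;\cO ,
\]
and this set is nonempty, compact, and connected. If $\cZ_1$ and $\cZ_2$ are finite, then $\cI=\cM=\cO$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:main}.
\end{proof}

Additivity is usually motivated by counting degrees of freedom. Theorem~\ref{thm:main} gives its content: attrition is no more selective than the data force it to be. There are generally many incomparable ways to be least selective, and the link chooses among them.

Let $\cF(D)$ be the set of densities obtained from $\overline{\cI}$ through \eqref{eq:rho}, and let $f_\psi$ correspond to $\rho_\psi$. For a parameter $\theta=\E_f\varphi(Z)$ with $\varphi$ bounded, the closure of the identified set is the interval $[L(D),U(D)]$, where
\[
L(D)=\inf_{\psi\in\Psi}\int\varphi f_\psi,\qquad U(D)=\sup_{\psi\in\Psi}\int\varphi f_\psi .
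\]
Both endpoints are attained in $\cF(D)$. A parameter defined by a moment condition is handled by solving that condition for each $f\in\cF(D)$.

We next ask how large the set is. The odds implied by MAR and by HW are $\rho_\mar=r_1/\Pi_1q$ and $\rho_\hw=r_2/\Pi_2q$. Each matches one marginal by construction, and its discrepancy from the other is
\[
d_\mar=\|\Pi_2(\rho_\mar\,q)-r_2\|_1,\qquad d_\hw=\|\Pi_1(\rho_\hw\,q)-r_1\|_1 .
\]
For instance, $(1-p)d_\mar$ is the $L^1$ distance between the second wave of the inverse-probability-weighted panel and the refreshment population. Our quantitative statements use the following condition.

\begin{assumption}[bounded densities]\label{as:bdd}
For some $\kappa\ge1$, the densities $q,r_1,r_2$ take values in $[1/\kappa,\kappa]$.
\end{assumption}

\begin{thm}\label{thm:size}
Suppose that Assumption~\ref{as:pos} holds.
\begin{enumerate}
\item[(i)] $\cI$ is a single point if and only if $d_\mar=0$ or $d_\hw=0$.
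\item[(ii)] Under Assumption~\ref{as:bdd}, every $\rho\in\overline{\cI}$ satisfies $d_\mar\le\|\rho-\rho_\mar\|_Q\le2\kappa^2d_\mar$, and likewise for HW. Moreover,
\begin{equation}\label{eq:diam}
\frac{d_\mar\,d_\hw}{64\kappa^{14}}\;\le\;\diam\cI\;\le\;4\kappa^2\min(d_\mar,d_\hw).
\end{equation}
\item[(iii)] Each side of \eqref{eq:diam} is attained up to a constant factor by a family of binary panels with $\kappa=2$ and $d_\mar=d_\hw\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:size}.
\end{proof}

The upper bound shows that additivity has identifying power of its own: if MAR nearly fits, no link can move the answer far from the MAR answer. The lower bound shows where that power ends. If $d_\hw$ is bounded away from zero, then changing the link moves the answer by a fixed fraction of its whole distance from MAR. The condition in (i) is testable. For example, \citet{fkap} reject MAR in data from the Understanding America Study.

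\section{Estimation}\label{sec:est}

Theorem~\ref{thm:main} suggests a plug-in estimator in two steps.
\begin{enumerate}
\item Estimate $p$ by the retention rate, $q$ from the stayers, $r_1$ from the dropouts, and $f_2$ from the refreshment sample. Set $\hat r_2=(\hat f_2-\hat p\,\Pi_2\hat q)/(1-\hat p)$. To enforce positivity, replace each density estimate by its positive part plus $1/n$ and renormalize. Call the result $\hat D$.
\item Report $\cF(\hat D)$ and $[L(\hat D),U(\hat D)]$.
\end{enumerate}

The usual analysis of such an estimator relies on the curvature of the dual objective function. That curvature has no bound over $\Psi$, since a link can be almost flat or almost discontinuous. Monotonicity turns out to be enough. Let $\hat f_\psi$ be the solution for the data $\hat D$, and define
\[
H(\hat D,D)=\sup_{\psi\in\Psi}\|\hat f_\psi-f_\psi\|_1,\qquad
\Delta=|\hat p-p|+\|\hat q-q\|_2+\|\hat r_1-r_1\|_1+\|\hat r_2-r_2\|_1 .
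\]
By Theorem~\ref{thm:main}, $H$ bounds the $L^1$ Hausdorff distance between $\cF(\hat D)$ and $\cF(D)$, and $\|\varphi\|_\infty H$ bounds the errors in $L$ and $U$.

\begin{thm}\label{thm:est}
Suppose that $D$ and $\hat D$ satisfy Assumption~\ref{as:pos}.
\begin{enumerate}
\item[(i)] $H(\hat D,D)\to0$ as $\hat p\to p$ and $(\hat q,\hat r_1,\hat r_2)\to(q,r_1,r_2)$ in $L^1$.
\item[(ii)] If $D$ satisfies Assumption~\ref{as:bdd}, then $H(\hat D,D)\le17\kappa^3\sqrt\Delta$. The exponent $1/2$ in this inequality cannot be increased.
\item[(iii)] If, in addition, $\cZ_1$ or $\cZ_2$ has at most $J$ points, then $H(\hat D,D)\le(4J+5)\kappa^2\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:est}.
\end{proof}

The theorem is deterministic, so it applies to any first-step estimator. On Euclidean spaces, suitably tuned histograms and kernel estimators are $L^1$-consistent for every density \citep{dg}. Part (i) then gives consistency for the whole identified set under positivity alone. Under Assumption~\ref{as:bdd}, with $\cZ_t=[0,1]^d$ and densities that are H\"older of order $s\le1$, histograms achieve $\Delta=O_p(n^{-s/(2s+2d)})$, and hence $H=O_p(n^{-s/(4s+4d)})$. With finite supports, $H=O_p(n^{-1/2})$.

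\section{Inference}\label{sec:inf}

Let $B_n$ be a confidence region for $D$ of level $1-\alpha$, restricted to data that satisfy Assumption~\ref{as:pos}. The interval $[\inf_{B_n}L,\ \sup_{B_n}U]$ contains $[L(D),U(D)]$ with probability at least $1-\alpha$. It extends beyond each endpoint by at most $\|\varphi\|_\infty\sup_{D'\in B_n}H(D',D)$, which Theorem~\ref{thm:est} controls.

For finite supports, such a region is explicit. By the bounded differences inequality, the empirical distribution of $N$ draws on $K$ cells is within $\sqrt{K/N}+\sqrt{2\log(2/\alpha)/N}$ of the truth in $\ell^1$ with probability at least $1-\alpha/2$. Applying this to the panel and to the refreshment sample gives an interval that is valid in finite samples and has excess length $O_p(n^{-1/2})$. The estimated bounds also have a limit distribution.

\begin{thm}\label{thm:inf}
Suppose that Assumption~\ref{as:pos} holds and $\cZ_1,\cZ_2$ are finite. Let $\hat D$ be computed from cell frequencies, and let $\mathbb G$ be the Gaussian limit of $\sqrt n(\hat D-D)$. Then $L$ and $U$ have Hadamard directional derivatives $L'_D,U'_D$, and
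\[
\sqrt n\,\bigl(L(\hat D)-L(D),\ U(\hat D)-U(D)\bigr)\ \xrightarrow{d}\ \bigl(L'_D(\mathbb G),\ U'_D(\mathbb G)\bigr).
\]
For all $D$ outside a closed set of Lebesgue measure zero, the limit is Gaussian and the nonparametric bootstrap estimates it consistently.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:inf}.
\end{proof}

At the exceptional points the bootstrap may fail \citep{fangsantos}, while the finite-sample interval remains valid.

\section{Numerical implementation}\label{sec:num}

\subsection{The general case}

By Theorem~\ref{thm:est}, the data can be replaced by a fine table, with an error that is small for all links at once. Let $Q_{ij}$ be the cell probabilities of the stayers and $R_{1i},R_{2j}$ the marginal probabilities of the dropouts. For one link, $\rho_\psi=\psi(a_i+b_j)$ is found from the convex program
\begin{equation}\label{eq:dual}
\min_{a,b}\ \sum_{i,j}\left[Q_{ij}\int_0^{a_i+b_j}\psi(s)\,ds-R_{1i}R_{2j}\,(a_i+b_j)\right],
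\end{equation}
which is generalized raking \citep{dss}. It remains to search over links. The next result shows that finitely many suffice for a given accuracy, and that the lists can be fixed in advance.

\begin{thm}\label{thm:list}
There are an absolute constant $C$ and finite sets $\Psi_m\subset\Psi$, $m\ge2$, depending only on $m$, with $\log|\Psi_m|\le Cm\log^2m$ and the following property. For all data satisfying Assumption~\ref{as:pos},
\[
e_m:=\sup_{\psi\in\Psi}\ \min_{\psi'\in\Psi_m}\|\rho_\psi-\rho_{\psi'}\|_Q\to0 .
\]
Under Assumption~\ref{as:bdd}, $e_m\le C\kappa^5/\sqrt m$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:list}.
\end{proof}

The lists are long. For given $\kappa$ and accuracy, however, their length does not depend on the dimension of the variables or on the size of the table.

\subsection{The discrete case}

With $J_1$ and $J_2$ support points, the bounds can be computed exactly. Consider a strict ordering of the cells induced by some array $a_i+b_j$. The elements of $\cR$ that are nondecreasing along this ordering form a polytope, and $\cI$ is the union of these polytopes. Counting the regions of the corresponding hyperplane arrangement shows that $L$ and $U$ each require at most $(J_1J_2)^{2(J_1+J_2)}$ linear programs.

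For binary variables there is a closed form. Let $R_t=\Pb(Z_t=1\mid W=0)$. The only unknown is $\tau=\Pb(Z_1=Z_2=1\mid W=0)$. Define
\begin{align*}
\tau_1&=\frac{R_1Q_{11}}{Q_{10}+Q_{11}}, &
\tau_2&=R_2-\frac{(1-R_1)Q_{01}}{Q_{00}+Q_{01}},\\
\tau_3&=\frac{R_2Q_{11}}{Q_{01}+Q_{11}}, &
\tau_4&=R_1-\frac{(1-R_2)Q_{10}}{Q_{00}+Q_{10}} .
\end{align*}
The differences $\rho_{11}-\rho_{10}$, $\rho_{01}-\rho_{00}$, $\rho_{11}-\rho_{01}$, and $\rho_{10}-\rho_{00}$ have the signs of $\tau-\tau_1$, $\tau_2-\tau$, $\tau-\tau_3$, and $\tau_4-\tau$. A $2\times2$ table is additively ordered exactly when one row dominates the other and one column dominates the other. The identified set for $\tau$ is therefore
\begin{equation}\label{eq:binary}
[\tau_1\wedge\tau_2,\ \tau_1\vee\tau_2]\ \cap\ [\tau_3\wedge\tau_4,\ \tau_3\vee\tau_4]\ \cap\ [(R_1+R_2-1)_+,\ R_1\wedge R_2].
\end{equation}

\section{Illustration}\label{sec:ex}

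An exact example shows why comparing standard links can mislead. Let both variables be binary, with $p=1/2$, $Q_{ij}=1/4$, and $R_1=R_2=1/2+\delta$, where $0<\delta\le1/6$. By \eqref{eq:binary},
\begin{equation}\label{eq:example}
\tau\in\left[\tfrac14+\tfrac12\delta,\ \tfrac14+\tfrac32\delta\right].
\end{equation}
The exponential link makes the two waves independent in the population and gives $\tau=1/4+\delta+\delta^2/2$. The logit link makes them independent among dropouts and gives $\tau=1/4+\delta+\delta^2$. These answers differ by $\delta^2/2$, whereas the identified interval has length $\delta$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Assumption on attrition & $\tau$ & $\operatorname{Corr}(Z_1,Z_2)$\\
\midrule
AN, exponential link (raking) & $0.355$ & $0$\\
AN, logit link & $0.360$ & $0.010$\\
AN, unknown link & $[0.300,\ 0.400]$ & $[-0.111,\ 0.091]$\\
None & $[0.200,\ 0.600]$ & $[-0.313,\ 0.495]$\\
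\bottomrule
\end{tabular}
\caption{Population values in the binary example with $\delta=0.1$.}\label{tab:ex}
\end{table}

In Table~\ref{tab:ex}, additivity removes three quarters of the unrestricted interval, but leaves the sign of the correlation undetermined. The two standard links span only one twentieth of what remains.

\section{Conclusion}\label{sec:concl}

The point estimate of the AN model combines two assumptions. Additivity restricts attention to the least selective mechanisms that fit the data, and the link picks one of them. The second step is harmless for the joint distribution exactly when MAR or HW fits. In all other cases it can be avoided by reporting a compact identified set that is consistently estimable under positivity alone.

Several questions remain open. We have shown that the square-root modulus is sharp for the link-uniform error $H$, but not that the resulting rates are optimal for the set or for a particular parameter. We also have not treated more than two waves, shape restrictions on the link, or fast algorithms for large tables.

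\begin{thebibliography}{99}
\small
\bibitem[Arrow et~al.(1953)]{abb} Arrow, K.~J., E.~W. Barankin, and D.~Blackwell (1953): ``Admissible points of convex sets,'' in \emph{Contributions to the Theory of Games II}, 87--91.
\bibitem[Bayraktar et~al.(2022)]{bez} Bayraktar, E., S.~Eckstein, and X.~Zhang (2022): ``Stability and sample complexity of divergence regularized optimal transport,'' arXiv:2212.00367.
\bibitem[Beiglb\"ock and Griessler(2019)]{bg} Beiglb\"ock, M. and C.~Griessler (2019): ``A land of monotone plenty,'' \emph{Annali della Scuola Normale Superiore di Pisa}, 19, 109--127.
\bibitem[Bhattacharya(2008)]{bhattacharya} Bhattacharya, D. (2008): ``Inference in panel data models under attrition caused by unobservables,'' \emph{Journal of Econometrics}, 144, 430--446.
\bibitem[Blackwell(1953)]{blackwell} Blackwell, D. (1953): ``Equivalent comparisons of experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.
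\bibitem[Deng et~al.(2013)]{deng} Deng, Y., D.~S. Hillygus, J.~P. Reiter, Y.~Si, and S.~Zheng (2013): ``Handling attrition in longitudinal studies: The case for refreshment samples,'' \emph{Statistical Science}, 28, 238--256.
\bibitem[Deville et~al.(1993)]{dss} Deville, J.-C., C.-E. S\"arndal, and O.~Sautory (1993): ``Generalized raking procedures in survey sampling,'' \emph{Journal of the American Statistical Association}, 88, 1013--1020.
\bibitem[Devroye and Gy\"orfi(1985)]{dg} Devroye, L. and L.~Gy\"orfi (1985): \emph{Nonparametric Density Estimation: The $L_1$ View}, Wiley.
\bibitem[Eckstein and Nutz(2021)]{en} Eckstein, S. and M.~Nutz (2021): ``Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm,'' arXiv:2110.06798.
\bibitem[Fang and Santos(2019)]{fangsantos} Fang, Z. and A.~Santos (2019): ``Inference on directionally differentiable functions,'' \emph{Review of Economic Studies}, 86, 377--412.
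\bibitem[Fishburn et~al.(1990)]{flrs} Fishburn, P.~C., J.~C. Lagarias, J.~A. Reeds, and L.~A. Shepp (1990): ``Sets uniquely determined by projections on axes I. Continuous case,'' \emph{SIAM Journal on Applied Mathematics}, 50, 288--306.
\bibitem[Franguridi et~al.(2025)]{fhhkr} Franguridi, G., J.~Hahn, P.~Hoonhout, A.~Kapteyn, and G.~Ridder (2025): ``Raking for estimation and inference in panel models with nonignorable attrition and refreshment,'' arXiv:2512.13270.
\bibitem[Franguridi and Kapteyn(2026)]{fkap} Franguridi, G. and A.~Kapteyn (2026): ``Testing selection on observables in parametric models with refreshment samples,'' arXiv:2608.23508.
\bibitem[Franguridi and Kosenkova(2026)]{fk} Franguridi, G. and L.~Kosenkova (2026): ``Closed-form estimation and inference for panels with attrition and refreshment samples,'' \emph{The Econometrics Journal}, 29, 405--423.
\bibitem[Franguridi and Liu(2025)]{fl} Franguridi, G. and L.~Liu (2025): ``Inference in partially identified moment models via regularized optimal transport,'' preprint.
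\bibitem[Hausman and Wise(1979)]{hw} Hausman, J.~A. and D.~A. Wise (1979): ``Attrition bias in experimental and panel data: The Gary income maintenance experiment,'' \emph{Econometrica}, 47, 455--473.
\bibitem[Hirano et~al.(2001)]{hirr} Hirano, K., G.~W. Imbens, G.~Ridder, and D.~B. Rubin (2001): ``Combining panel data sets with attrition and refreshment samples,'' \emph{Econometrica}, 69, 1645--1659.
\bibitem[Hoonhout and Ridder(2019)]{hoonhout} Hoonhout, P. and G.~Ridder (2019): ``Nonignorable attrition in multi-period panels with refreshment samples,'' \emph{Journal of Business \& Economic Statistics}, 37, 377--390.
\bibitem[Joe(1985)]{joe85} Joe, H. (1985): ``An ordering of dependence for contingency tables,'' \emph{Linear Algebra and its Applications}, 70, 89--103.
\bibitem[Joe(1987)]{joe87} Joe, H. (1987): ``Majorization, randomness and dependence for multivariate distributions,'' \emph{Annals of Probability}, 15, 1217--1225.
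\bibitem[Little and Wu(1991)]{littlewu} Little, R.~J.~A. and M.-M. Wu (1991): ``Models for contingency tables with known margins when target and sampled populations differ,'' \emph{Journal of the American Statistical Association}, 86, 87--95.
\bibitem[Onn and Vallejo(2006)]{onn} Onn, S. and E.~Vallejo (2006): ``Permutohedra and minimal matrices,'' \emph{Linear Algebra and its Applications}, 412, 471--489.
\bibitem[Rubin(1976)]{rubin} Rubin, D.~B. (1976): ``Inference and missing data,'' \emph{Biometrika}, 63, 581--592.
\bibitem[Sadinle and Reiter(2019)]{sadinle} Sadinle, M. and J.~P. Reiter (2019): ``Sequentially additive nonignorable missing data modelling using auxiliary marginal information,'' \emph{Biometrika}, 106, 889--911.
\bibitem[Scott(1964)]{scott} Scott, D. (1964): ``Measurement structures and linear inequalities,'' \emph{Journal of Mathematical Psychology}, 1, 233--247.
\bibitem[Simons(1977)]{simons} Simons, G. (1977): ``An unexpected expectation,'' \emph{Annals of Probability}, 5, 157--158.
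\bibitem[van Dalen(2009)]{vandalen} van Dalen, B. (2009): ``Stability results for uniquely determined sets from two directions in discrete tomography,'' \emph{Discrete Mathematics}, 309, 3905--3916.
\bibitem[van den Dries(1998)]{vdd} van den Dries, L. (1998): \emph{Tame Topology and O-minimal Structures}, Cambridge University Press.
\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A.~W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\end{thebibliography}

\newpage
\part*{Appendix}
\appendix

\section{Auxiliary lemmas}\label{app:lemmas}

We write $x,y$ for $z_1,z_2$. For an integrable $g$, let $\omega(g,\eta)$ be the supremum of $\int_A|g|$ over sets $A$ of measure at most $\eta$. It tends to zero with $\eta$.

Let $T_M$ denote truncation to $[-M,M]$. For $s=a\oplus b$, put $s^M=T_M(a)\oplus T_M(b)$. We have $s^M=T_M(a)-T_M(-b)$, and $T_M$ is nondecreasing and $1$-Lipschitz. Hence
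\begin{equation}\label{eq:between}
s^M\text{ lies between $0$ and $s$,}\qquad s^M\to s\ \text{ pointwise as }M\to\infty .
\end{equation}

In the first two lemmas, $q$ is any nonnegative integrable function and $\psi\in\Psi$.

\begin{lem}[comparison]\label{lem:cut}
Let $\rho=\psi(a\oplus b)$ and $\rho'=\psi(a'\oplus b')$, with $\rho q$ and $\rho'q$ integrable. Put $h=(\rho-\rho')q$ and $\epsilon=\|\Pi_1h\|_1+\|\Pi_2h\|_1$. For each integer $m\ge1$ there is a set $E$, all of whose sections $\{y:(x,y)\in E\}$ have measure at most $1/m$, such that
\[
\|h\|_1\le(2m+1)\epsilon+2\int_E\rho q .
\]
If $\cZ_1$ or $\cZ_2$ has at most $m$ points, $E$ can be taken empty.
\end{lem}

\begin{proof}
Let $u=a-a'$ and $v=b'-b$. By monotonicity, $h(x,y)>0$ implies $u(x)>v(y)$, and $h(x,y)<0$ implies $u(x)<v(y)$. Let $c_j$ be the $j/m$ quantile of $v$ under $\mu_2$, for $1\le j<m$. Then $v$ falls in each connected component of $\R\setminus\{c_1,\dots,c_{m-1}\}$ with probability at most $1/m$. Let $E$ be the set on which $u(x)$ and $v(y)$ lie in the same component.

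Put $g(s)=\sum_j\sgn(s-c_j)$, so that $|g|\le m$. The function $(g(u(x))-g(v(y)))h(x,y)$ is nonnegative everywhere. It is at least $|h|$ off $E$, because there some $c_j$ lies weakly between $u(x)$ and $v(y)$. Therefore
\[
\int_{E^c}|h|\le\int g(u)\,\Pi_1h-\int g(v)\,\Pi_2h\le m\epsilon .
\]
The claim follows from $\|h\|_1=2\int h_+-\int h$, $h_+\le\rho q$, and $|\int h|\le\epsilon$. In the finite case, take as the $c_j$ all the values of $u$, or all the values of $v$.
\end{proof}

\begin{lem}[truncation]\label{lem:trunc}
Let $\rho=\psi(a\oplus b)$ with $\rho q$ integrable, and let $0<\eta<1$. There is $\tilde\rho=\psi(\tilde a\oplus\tilde b)\le\rho$ such that
\[
\|(\rho-\tilde\rho)q\|_1\le\sum_{t=1}^2\omega\bigl(\Pi_t(\rho q),\eta\bigr),\qquad
\sup\tilde\rho\,\cdot\inf_{\mu(A)\ge\eta^2}\int_Aq\ \le\int\rho q .
\]
\end{lem}

\begin{proof}
Choose $\alpha$ with $\mu_1(a>\alpha)\le\eta\le\mu_1(a\ge\alpha)$, and choose $\beta$ in the same way for $b$. Set $\tilde a=a\wedge\alpha$ and $\tilde b=b\wedge\beta$. Then $\tilde\rho=\rho$ outside $\{a>\alpha\}\cup\{b>\beta\}$, which gives the first bound. For the second, $\tilde\rho\le\psi(\alpha+\beta)$ everywhere, while $\rho\ge\psi(\alpha+\beta)$ on the set $\{a\ge\alpha\}\times\{b\ge\beta\}$, which has measure at least $\eta^2$.
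\end{proof}

From now on $D$ satisfies Assumption~\ref{as:pos}. Put $\omega(\eta)=\omega(r_1,\eta)+\omega(r_2,\eta)$ and $c(\eta)=\inf_{\mu(A)\ge\eta^2}\int_Aq$. Since $q>0$, we have $c(\eta)>0$.

\begin{lem}[stability]\label{lem:stab}
Let $\psi_n\in\Psi$ be arbitrary, and let $\rho_n=\psi_n(a_n\oplus b_n)$ and $\rho_n'=\psi_n(a_n'\oplus b_n')$. Suppose that $q_n,q_n'\ge0$ converge to $q$ in $L^1$, and that the marginals of both $\rho_nq_n$ and $\rho_n'q_n'$ converge to $r_1,r_2$ in $L^1$. Then $\|\rho_nq_n-\rho_n'q_n'\|_1\to0$.
\end{lem}

\begin{proof}
Fix $\eta$ and apply Lemma~\ref{lem:trunc} to $\rho_n$ and $q_n$. For large $n$ we obtain $\tilde\rho_n\le2/c(\eta)$ and $\|(\rho_n-\tilde\rho_n)q_n\|_1\le\omega(\eta)+o(1)$. Consequently
\[
\gamma(m):=\limsup_n\,\omega(\rho_nq_n,1/m)\le\omega(\eta)+\frac{2}{c(\eta)}\,\omega(q,1/m).
\]
As $\eta$ is arbitrary, $\gamma(m)\to0$ when $m\to\infty$.

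Boundedness of $\tilde\rho_n$ gives $\|\tilde\rho_n(q_n-q_n')\|_1\to0$, so $\|\rho_nq_n-\tilde\rho_nq_n'\|_1\le\omega(\eta)+o(1)$. Apply Lemma~\ref{lem:cut} to $\tilde\rho_n$ and $\rho_n'$ with weight $q_n'$. There $\epsilon\le2\omega(\eta)+o(1)$ and $\int_E\tilde\rho_nq_n'\le\omega(\rho_nq_n,1/m)+o(1)$. Hence
\[
\limsup_n\|\rho_nq_n-\rho_n'q_n'\|_1\le(4m+3)\,\omega(\eta)+2\gamma(m).
\]
Let $\eta\to0$, and then let $m\to\infty$.
\end{proof}

\begin{lem}[envelope]\label{lem:env}
Under Assumption~\ref{as:bdd}, let $\rho=\psi(a\oplus b)\in\cR$ with $\psi\in\Psi$. Then $\|\rho\|_2\le\kappa^2$, and $\int_E\rho q\le\kappa^3/m$ for every set $E$ with sections as in Lemma~\ref{lem:cut}.
\end{lem}

\begin{proof}
On a set $Y$ of full measure, $\Pi_2\rho\le\kappa r_2\le\kappa^2$. Choose $y_k\in Y$ such that $b(y_k)$ is nondecreasing and tends to $\sup_Yb$. Let $\bar\rho_1(x)=\lim_k\rho(x,y_k)$. Then $\rho(x,y)\le\bar\rho_1(x)$ for $y\in Y$, and $\int\bar\rho_1\le\kappa^2$ by monotone convergence. This gives the second claim. Symmetrically, $\rho(x,y)\le\bar\rho_2(y)$ with $\int\bar\rho_2\le\kappa^2$, so $\int\rho^2\le\int\bar\rho_1\int\bar\rho_2\le\kappa^4$.
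\end{proof}

\section{Proof of Theorem~\ref{thm:known}}\label{app:known}

Uniqueness is Lemma~\ref{lem:stab} applied to constant sequences.

For existence, consider first a finite table. Each term in \eqref{eq:dual} tends to infinity as $|a_i+b_j|\to\infty$, because $\psi$ increases from $0$ to $\infty$ and $Q_{ij},R_{1i},R_{2j}>0$. The minimum over the linear space of additive arrays is therefore attained. The first-order conditions are the required marginal equations.

In general, choose finite product partitions with cells of positive measure such that the cell averages $q_n,r_{1n},r_{2n}$ converge in $L^1$ to $q,r_1,r_2$. This is possible because step functions on such partitions are dense in $L^1$. Let $\rho_n=\psi(s_n)$, with $s_n$ additive, solve the $n$th finite problem. Lemma~\ref{lem:stab}, applied to any two subsequences, shows that $\rho_nq_n$ is Cauchy in $L^1$. Its limit is $\rho q$ for some $\rho\in\cR$. Along a subsequence $\rho_n\to\rho$ almost everywhere, so $s_n\to s:=\psi^{-1}(\rho)\in[-\infty,\infty)$. Passing to the limit gives
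\begin{equation}\label{eq:four}
s(x,y)+s(x',y')=s(x,y')+s(x',y)
\end{equation}
for almost every $(x,y,x',y')$. For almost every $(x,y)$ we have $r_1(x)>0$ and $r_2(y)>0$, so the right side is finite for a set of $(x',y')$ of positive measure. Thus $s$ is finite almost everywhere. Fixing a typical $(x',y')$ in \eqref{eq:four} shows that $s$ is additive, which proves existence.

We record two consequences of Lemmas~\ref{lem:trunc} and~\ref{lem:stab}. First, the solutions are uniformly integrable:
\begin{equation}\label{eq:ui}
\sup_{\psi\in\Psi}\int(\rho_\psi-M)_+\,q\to0\quad\text{as }M\to\infty,
\end{equation}
since the left side is at most $\omega(\eta)$ once $M\ge1/c(\eta)$. Second, for arbitrary $\psi_n\in\Psi$ and $\rho_n'=\psi_n(a_n\oplus b_n)$,
\begin{equation}\label{eq:resolve}
\inf_{\rho\in\cR}\|\rho_n'-\rho\|_Q\to0\quad\Longrightarrow\quad\|\rho_{\psi_n}-\rho_n'\|_Q\to0 .
\end{equation}

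Finally, let $\psi_n\to\psi$ pointwise and write $\rho_\psi=\psi(s)$. By \eqref{eq:between}, $\psi(s^M)\le\psi(0)+\rho_\psi$, so $\|\psi(s^M)-\rho_\psi\|_Q\to0$ by dominated convergence. Monotonicity and continuity make the convergence $\psi_n\to\psi$ locally uniform. Hence $\|\psi_n(s^{M_n})-\rho_\psi\|_Q\to0$ if $M_n\to\infty$ slowly enough, and \eqref{eq:resolve} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $\cI_0=\{\rho_\psi:\psi\in\Psi\}\subset\cI$. The three equalities follow from Steps 1--4.

\paragraph{Step 1: $\cI\subset\cO$, and $\cO$ is closed.}
The inclusion is immediate. Let $\rho_n\in\cO$ converge to $\rho$. Then $\rho\in\cR$, and a subsequence converges almost everywhere. For almost every sampled table, each strict inequality between entries of $\rho$ holds for $\rho_n$ far enough along the subsequence. An array that orders the table of $\rho_n$ then also orders that of $\rho$.

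\paragraph{Step 2: $\cO\subset\overline{\cI_0}$.}
Let $\rho\in\cO$, fix $M,\eta>0$, and put $g=\rho\wedge M$. Choose a step function $\sigma$ on a finite product partition $\{A_i\times B_j\}$, with cells of positive measure, such that $\|g-\sigma\|_1\le\eta$. Draw $X_i\sim\mu_1(\cdot\mid A_i)$ and $Y_j\sim\mu_2(\cdot\mid B_j)$ independently, and let $w$ be the step function with values $g(X_i,Y_j)$.

The law of these draws is absolutely continuous with respect to that of unconditional draws, so the table of $w$ is almost surely additively ordered. Also $\E\|w-\sigma\|_1=\|g-\sigma\|_1$. Hence some realization is additively ordered and satisfies $\|w-g\|_1\le2\eta$. This $w$ is a nonnegative, nondecreasing function of an index $a\oplus b$ with finitely many values. By interpolation there is $\psi\in\Psi$ with $|\psi(a\oplus b)-w|\le\eta$.

As $\eta\to0$, these functions are uniformly bounded and converge to $g$ in measure, hence in $\|\cdot\|_Q$. Letting $M\to\infty$ yields a sequence $\psi_n(a_n\oplus b_n)\to\rho$. By \eqref{eq:resolve}, $\rho_{\psi_n}\to\rho$.

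\paragraph{Step 3: $\cM\subset\cO$.}
We average finite improvements, in the spirit of the monotonicity principles of optimal transport \citep{bg}. Let $\rho\in\cR\setminus\cO$, and take $m$ for which the sampled table fails to be additively ordered with positive probability. For a cell $\ell=(i,j)$ write $\xi_\ell=(X_i,Y_j)$. There are finitely many patterns of strict inequalities between cells. So there are a set $P$ of pairs of cells, a number $\gamma>0$, and an event $A$ of positive probability with two properties:
\begin{enumerate}
\item[(a)] no additive array $s$ satisfies $s_\ell>s_{\ell'}$ for all $(\ell,\ell')\in P$;
\item[(b)] on $A$, $\rho(\xi_\ell)\ge\rho(\xi_{\ell'})+\gamma$ for all $(\ell,\ell')\in P$, and $q(\xi_\ell)\ge\gamma$ for every cell $\ell$.
\end{enumerate}
By (a) and Gordan's theorem of the alternative, there are weights $\lambda_{\ell\ell'}\ge0$ on $P$, summing to one, such that $\sum\lambda_{\ell\ell'}(s_{\ell'}-s_\ell)=0$ for every additive array $s$.

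The measure $\Pb(A\cap\{\xi_\ell\in\cdot\})$ has a $\mu$-density $e_\ell$ with values in $[0,1]$. Put $e=\sum\lambda_{\ell\ell'}(e_{\ell'}-e_\ell)$. For bounded $g$,
\[
\int ge=\E\Bigl[1_A\sum\lambda_{\ell\ell'}\bigl(g(\xi_{\ell'})-g(\xi_\ell)\bigr)\Bigr].
\]
Taking $g$ to depend on one coordinate shows that $e$ has zero marginals. Moreover $|e|\le1$. By (b), almost everywhere $e=0$ on $\{q<\gamma\}$ and $e\ge0$ on $\{\rho<\gamma\}$. Hence $\rho'=\rho+\gamma^2e/(3q)$ belongs to $\cR$ and satisfies $|\rho'-\rho|\le\gamma/3$. By convexity,
\begin{align*}
S_u(\rho')-S_u(\rho)&\le\int1\{\rho'>u\}(\rho'-\rho)q\\
&=\frac{\gamma^2}{3}\,\E\Bigl[1_A\sum\lambda_{\ell\ell'}\bigl(1\{\rho'(\xi_{\ell'})>u\}-1\{\rho'(\xi_\ell)>u\}\bigr)\Bigr].
\end{align*}
On $A$ we still have $\rho'(\xi_\ell)\ge\rho'(\xi_{\ell'})+\gamma/3$ for $(\ell,\ell')\in P$. The last expression is therefore nonpositive for every $u$, and its integral over $u\ge0$ is at most $-\gamma^3\Pb(A)/9$. Thus $\rho\notin\cM$.

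\paragraph{Step 4: $\cI_0\subset\overline{\cM}$.}
The index of $\rho_\psi$ need not be integrable, so we first modify the tails of the link. By \eqref{eq:ui} and the de la Vall\'ee-Poussin criterion, there is a convex nondecreasing $\Lambda:[0,\infty)\to[0,\infty)$ with $\Lambda(0)=0$, $\Lambda(u)/u\to\infty$, and $\sup_{\psi}\int\Lambda(\rho_\psi)q<\infty$. Given $\psi\in\Psi$, let $\chi=\psi^{-1}$ and define
\[
\chi_n(u)=\begin{cases}
\chi(1/n)+\log(nu), & u<1/n,\\
\chi(u), & 1/n\le u\le n,\\
\chi(n)+\Lambda(u)/u-\Lambda(n)/n+1/n-1/u, & u>n .
\end{cases}
\]
Then $\psi_n=\chi_n^{-1}\in\Psi$ converges pointwise to $\psi$. By Theorem~\ref{thm:known}, it suffices to show that $\rho:=\rho_{\psi_n}\in\cM$ for each $n$.

The function $\Phi(u)=\int_0^u\chi_n$ is strictly convex. Both $|\Phi(u)|$ and $u|\chi_n(u)|$ are bounded by a constant multiple of $1+u+\Lambda(u)$. Let $\rho'\in\cR$ satisfy $\rho'\preceq\rho$. The convex order gives
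\begin{equation}\label{eq:cx}
\int\Lambda(\rho')q\le\int\Lambda(\rho)q<\infty,\qquad\int\Phi(\rho')q\le\int\Phi(\rho)q .
\end{equation}
The index $s=\chi_n(\rho)$ is additive, and $s\rho q$ is integrable. So is $s_+\rho'q$, because $s_+\rho'\le\chi_n(\rho)_+\rho+\chi_n(\rho')_+\rho'$.

We now use a truncation argument in the manner of \citet{simons}. Equality of the marginals gives $\int s^M\rho'q=\int s^M\rho q$. By \eqref{eq:between},
\[
\int(s^M)_-\,\rho'q\le\int s_+\rho'q+\int|s|\rho q .
\]
Fatou's lemma shows that $s\rho'q$ is integrable, and dominated convergence then gives $\int s(\rho'-\rho)q=0$. But $\Phi(\rho')\ge\Phi(\rho)+s(\rho'-\rho)$, strictly wherever $\rho'\ne\rho$. Together with \eqref{eq:cx}, this forces $\rho'=\rho$. Hence $\rho\in\cM$.

\paragraph{Step 5: compactness and connectedness.}
The proof of Theorem~\ref{thm:list} uses only Appendices~\ref{app:lemmas} and~\ref{app:known}. That theorem shows that $\cI_0$ is totally bounded, so its closure is compact. The set $\Psi$ is convex, and $\lambda\mapsto\rho_{(1-\lambda)\psi_0+\lambda\psi_1}$ is continuous by Theorem~\ref{thm:known}. Hence $\cI_0$ and its closure are connected.

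\paragraph{Step 6: finite supports.}
A large enough sample contains every row and column with positive probability. So $\rho\in\cO$ implies that the whole table is ordered by an additive array $s$, and thus $\cO=\cI$. The values of $s$ on a higher level set of $\rho$ strictly exceed its values on a lower one. There is therefore a strictly increasing function on $\R$ whose left and right limits at each value $u$ of $\rho$ are the minimum and maximum of $s$ on $\{\rho=u\}$. Its primitive $\Phi$ is strictly convex and has $s(z)$ as a subgradient at $\rho(z)$. As in Step 4, $\int\Phi(\rho')q>\int\Phi(\rho)q$ for every other $\rho'\in\cR$. Thus $\cO\subset\cM$, and Step 3 gives equality. \qed

\section{Proof of Theorem~\ref{thm:size}}\label{app:size}

For a function $g$, let $\Box g=g(x,y)-g(x',y)-g(x,y')+g(x',y')$. It vanishes if $g$ is additive. The logit solution has the form $\rho^*=u(x)v(y)$ with $u,v>0$, so
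\[
\iint|\Box\rho^*|\,d\mu\,d\mu=V(u)V(v),\qquad\text{where }V(u)=\iint|u(x)-u(x')|\,d\mu_1\,d\mu_1
\]
and $V(v)$ is defined likewise. For $\ell>0$, let $\rho^\ell$ be the solution for a regular link that satisfies $\psi(s)=s$ on $[\ell,\infty)$. Then $\Box\rho^\ell=0$ whenever all four values of $\rho^\ell$ are at least $\ell$.

\paragraph{Part (i).}
If $d_\mar=0$, then $\rho_\mar\in\cR$. Being a positive function of $x$ alone, it has the form $\psi(a\oplus0)$ for every $\psi\in\Psi$. Theorems~\ref{thm:known} and~\ref{thm:main} give $\cI=\{\rho_\mar\}$. The case $d_\hw=0$ is symmetric.

Conversely, if $\cI$ is a single point, then $\rho^*=\rho^{1/k}$ for all $k$. Since $\rho^*>0$, it follows that $\Box\rho^*=0$ almost everywhere. So $u$ or $v$ is almost everywhere constant. If $v$ is constant, the first marginal equation gives $\rho^*=\rho_\mar$, and the second gives $d_\mar=0$. If $u$ is constant, $d_\hw=0$.

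\paragraph{Part (ii), distance from MAR and upper bound.}
For $\rho\in\cR$, taking second marginals gives $d_\mar\le\|\rho-\rho_\mar\|_Q$. Also, $\rho_\mar$ is the conditional mean of $\rho$ given $x$ under $q$. Hence, for every function $k$ of $x$,
\begin{equation}\label{eq:contr}
\|\rho-\rho_\mar\|_Q\le2\|\rho-k\|_Q .
\end{equation}
By Theorem~\ref{thm:main} it suffices to treat $\rho=\psi(a\oplus b)$ with $\psi\in\Psi$. Let $\beta$ be a median of $b$ under $\mu_2$. Define $g(y)=\sgn(b(y)-\beta)$ off $\{b=\beta\}$, and on that set give $g$ a constant value in $[-1,1]$ such that $\int g\,d\mu_2=0$. With $k(x)=\psi(a(x)+\beta)$, we have $(\rho-k)g=|\rho-k|$.

Let $\bar g(x)$ be the conditional mean of $g$ given $x$ under $q$. The conditional density of $y$ is at least $\kappa^{-2}$, so $|\bar g|\le1-\kappa^{-2}$. Therefore
\[
d_\mar\ge\int(\rho-\rho_\mar)\,g\,q=\int(\rho-k)(g-\bar g)\,q\ge\kappa^{-2}\|\rho-k\|_Q .
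\]
With \eqref{eq:contr} this gives $\|\rho-\rho_\mar\|_Q\le2\kappa^2d_\mar$. The argument for HW is symmetric, and the triangle inequality gives the upper bound in \eqref{eq:diam}.

\paragraph{Part (ii), lower bound.}
Let $\bar u=\int u$ and $\bar v=\int v$. From $\int\rho^*q=1$ we get $\bar u\bar v\in[\kappa^{-1},\kappa]$. The marginal equations place $u\bar v$ and $\bar uv$ in $[\kappa^{-2},\kappa^2]$. Hence $\kappa^{-5}\le\rho^*\le\kappa^5$. Using \eqref{eq:contr} with $k=u\bar v$ gives $d_\mar\le2\kappa\bar uV(v)$, and similarly $d_\hw\le2\kappa\bar vV(u)$. Thus
\[
d_\mar\,d_\hw\le4\kappa^3V(u)V(v).
\]
Take $\ell=\kappa^{-5}/2$, and let $\Sigma$ be the sum of $|\rho^*-\rho^\ell|$ over the four points in $\Box$. If all four values of $\rho^\ell$ are at least $\ell$, then $\Sigma\ge|\Box\rho^*|$. Otherwise $\Sigma\ge\ell\ge|\Box\rho^*|/(4\kappa^{10})$, since $|\Box\rho^*|\le2\kappa^5$. Integrating gives $4\|\rho^*-\rho^\ell\|_1\ge V(u)V(v)/(4\kappa^{10})$. Therefore
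\[
\diam\cI\ge\|\rho^*-\rho^\ell\|_Q\ge\frac{V(u)V(v)}{16\kappa^{11}}\ge\frac{d_\mar\,d_\hw}{64\kappa^{14}} .
\]

\paragraph{Part (iii).}
In a binary panel, two elements of $\cR$ are at distance $4|\tau-\tau'|$. The example of Section~\ref{sec:ex} has $d_\mar=d_\hw=2\delta$, and $\diam\cI=4\delta$ by \eqref{eq:example}.

For the other side, take the reference measures with $\mu_t(\{1\})=\delta\le1/6$; nothing in the proof of (ii) requires them to be uniform. Let $q=1$, $r_1(1)=1/2$, and $r_2(1)=3/2$. Then $d_\mar=d_\hw=\delta$. For $\rho\in\cI$, one row dominates the other, and row $1$ has the smaller mean. So $\rho(1,1)\le\rho(0,1)$. Column $1$ has mean $3/2$, which forces $\rho(1,1)\le3/2$. Thus $0\le\tau\le3\delta^2/2$ and $\diam\cI\le6\delta^2$. Both families satisfy Assumption~\ref{as:bdd} with $\kappa=2$. \qed

\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

For $\psi\in\Psi$, let $\rho$ and $\hat\rho$ be the solutions for $D$ and $\hat D$. By \eqref{eq:rho},
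\begin{equation}\label{eq:ftorho}
\|\hat f_\psi-f_\psi\|_1\le2|\hat p-p|+\|\hat q-q\|_1+\|\hat\rho\hat q-\rho q\|_1 .
\end{equation}
For (i), take a sequence $D_n\to D$ and links $\psi_n$ that attain the supremum in $H(D_n,D)$ to within $1/n$. Lemma~\ref{lem:stab} shows that the right side of \eqref{eq:ftorho} tends to zero.

For (ii), Lemma~\ref{lem:env} and the Cauchy--Schwarz inequality give $\|\rho(\hat q-q)\|_1\le\kappa^2\|\hat q-q\|_2$. Apply Lemma~\ref{lem:cut} to $\rho$ and $\hat\rho$ with weight $\hat q$. There $\epsilon\le2\kappa^2\Delta$ and $\int_E\rho\hat q\le\kappa^3/m+\kappa^2\Delta$. With \eqref{eq:ftorho},
\[
H\le(4m+7)\kappa^2\Delta+2\kappa^3/m .
\]
If $0<\Delta\le1$, the choice $m=\lceil\Delta^{-1/2}\rceil$ gives $H\le17\kappa^3\sqrt\Delta$. If $\Delta>1$, use $H\le2$. For (iii), take $m=J$ and $E=\emptyset$, which gives $H\le(4J+5)\kappa^2\Delta$.

To see that the exponent is sharp, fix $p$, let $q=1$ on $[0,1]^2$ with Lebesgue measure, and put
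\[
\psi_0=1+T_1/2,\qquad\rho_\eta(x,y)=\psi_0\bigl((x+y-1)/\eta\bigr).
\]
Let $D_\eta$ be the data generated by $\rho_\eta$. They satisfy Assumption~\ref{as:bdd} with $\kappa=2$. The first marginal equals $1/2+x$ on $[\eta,1-\eta]$ and is within $\eta$ of it elsewhere, and the second is the same by symmetry. So $\Delta=O(\eta^2)$ for the pair $D_\eta,D_{2\eta}$. On the other hand, $\|\rho_\eta-\rho_{2\eta}\|_1\ge c\eta$ for some $c>0$ and all small $\eta$. Choose regular links converging to $\psi_0$ locally uniformly. By \eqref{eq:resolve}, their solutions for the two data sets converge to $\rho_\eta$ and $\rho_{2\eta}$. Hence $H(D_{2\eta},D_\eta)\ge(1-p)c\eta$. \qed

\section{Proof of Theorem~\ref{thm:inf}}\label{app:inf}

The data satisfying Assumption~\ref{as:pos} form an open subset of a finite-dimensional affine space. Near any of its points, Assumption~\ref{as:bdd} holds with a common $\kappa$. So $U$ is locally Lipschitz by Theorem~\ref{thm:est}(iii).

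By Section~\ref{sec:num}, the set of pairs $(D,\rho)$ with $\rho\in\cI$ is a finite union of sets defined by polynomial equations and inequalities. The Tarski--Seidenberg theorem then implies that $U$ is semialgebraic. We use two standard properties \citep[Chapters 3 and 7]{vdd}. A semialgebraic function of one variable is monotone on some right neighborhood of each point. A semialgebraic function on an open set is continuously differentiable outside a closed set of lower dimension.

For a direction $h$, the quotient $(U(D+\lambda h)-U(D))/\lambda$ is semialgebraic and bounded for small $\lambda>0$. By the first property it converges as $\lambda\downarrow0$. For a locally Lipschitz function, this implies Hadamard directional differentiability. The same holds for $L$, and the directional delta method \citep[Theorem 2.1]{fangsantos} gives the limit. By the second property, $(L,U)$ is continuously differentiable outside a closed null set. There the limit is Gaussian, and the delta method for the bootstrap \citep[Theorem 23.5]{vdv} applies to the cell frequencies. \qed

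\section{Proof of Theorem~\ref{thm:list}}\label{app:list}

\paragraph{Construction of the list.}
Let $V_m=\{m^{-1}(1+1/m)^j:j=0,1,\dots\}\cap[0,m]$, so that $|V_m|\le Cm\log m$. For $u\ge0$, let $[u]$ be the largest element of $V_m$ not exceeding $\max(u,1/m)$. This rounding is nondecreasing, and $|[u]-u\wedge m|\le(1+u)/m$.

For each additively ordered $m\times m$ table $w$ with entries in $V_m$, fix vectors $a^w,b^w$ and a link $\psi_w\in\Psi$ such that $|\psi_w(a^w_i+b^w_j)-w_{ij}|\le1/m$. Let $\Psi_m$ consist of these links.

To count them, perturb an array that orders $w$ so that its $m^2$ entries are distinct. Their order is determined by a region of an arrangement of at most $m^4$ hyperplanes in $\R^{2m}$, and there are at most $(m^4+1)^{2m}$ regions. Given the order, $w$ is determined by how often each value in $V_m$ occurs. This leaves at most $(m^2+1)^{|V_m|}$ possibilities. Hence $\log|\Psi_m|\le Cm\log^2m$.

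\paragraph{Approximation of a solution.}
Let $\rho=\rho_\psi=\psi(a\oplus b)$, and let $A,B$ be the quantile functions of $a,b$. Put $\alpha_i=A(i/m)$ and $\beta_j=B(j/m)$ for $1\le i,j<m$. Choose $\alpha_0,\beta_0$ so negative that $\psi(\alpha_i+\beta_j)\le1/m$ whenever $i=0$ or $j=0$. The table $w_{ij}=[\psi(\alpha_i+\beta_j)]$, $0\le i,j<m$, is additively ordered.

Let $i(x)$ be the number of indices $1\le i<m$ with $\alpha_i\le a(x)$, and define $j(y)$ likewise. Set
\[
\underline\rho(x,y)=\psi(\alpha_{i(x)}+\beta_{j(y)})\,1\{i(x)\ge1,\ j(y)\ge1\},\qquad
\rho'(x,y)=\psi_w\bigl(a^w_{i(x)}+b^w_{j(y)}\bigr).
\]
Then $\underline\rho\le\rho$ and $w_{i(x)j(y)}=[\underline\rho(x,y)]$, so $|\rho'-\underline\rho\wedge m|\le(2+\rho)/m$. For $M\le m$, write $h_M=\rho\wedge M-\underline\rho\wedge M\in[0,M]$. We obtain
\begin{equation}\label{eq:approx}
\|\rho-\rho'\|_Q\le\frac3m+\int(\rho-M)_+\,q+\int h_M\,q .
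\end{equation}

Define $g(u,v)=\psi(A(u)+B(v))\wedge M$ on $(0,1)^2$, and set $g=0$ if $u\le0$ or $v\le0$. Where $a=A(u)$ and $b=B(v)$, monotonicity gives $\underline\rho\wedge M\ge g(u-1/m,v-1/m)$. Integrating and shifting the variables,
\begin{equation}\label{eq:strip}
\int h_M\le\iint_{\max(u,v)>1-1/m}g(u,v)\,du\,dv\le\frac{2M}{m}.
\end{equation}
For fixed $M$, the last term of \eqref{eq:approx} therefore tends to zero uniformly in $\psi$. By \eqref{eq:ui}, so does $\|\rho-\rho'\|_Q$. Applying \eqref{eq:resolve} along an arbitrary sequence of links $\psi$, one for each $m$, shows that $\|\rho_{\psi_w}-\rho'\|_Q\to0$ uniformly as well. Thus $e_m\to0$.

\paragraph{The rate.}
Under Assumption~\ref{as:bdd}, both marginals of $g$ are at most $\kappa^2$. The middle term of \eqref{eq:strip} is then at most $2\kappa^2/m$. Take $M=m$, and use $(\rho-m)_+\le\rho^2/m$ with Lemma~\ref{lem:env}. Then \eqref{eq:approx} gives $\|\rho-\rho'\|_Q\le6\kappa^5/m$.

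Finally, apply Lemmas~\ref{lem:cut} and~\ref{lem:env} to $\rho_{\psi_w}$ and $\rho'$, with the integer $k=\lceil\sqrt m\,\rceil$. Since $\rho_{\psi_w}q$ and $\rho q$ have the same marginals, $\epsilon\le12\kappa^5/m$. Hence
\[
\|\rho_{\psi_w}-\rho'\|_Q\le\frac{12(2k+1)\kappa^5}{m}+\frac{2\kappa^3}{k},
\]
and $e_m\le C\kappa^5/\sqrt m$ follows. \qed

\end{document}
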